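\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\k}{\Bbbk}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
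\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Chen ranks and jump loci in non-split extensions]
{Chen ranks and cohomology jump loci in non-split group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider extensions $1\to K\to G\to Q\to 1$ that remain exact in first
homology, with integral, rational, or mod-$p$ coefficients. For abelian $Q$,
Suciu bounded the Chen ranks of $K$ by those of $G$, and proved equality in
degrees at least $2$ when the extension splits. We show that no splitting is
needed, and we determine all finitely generated quotients $Q$ for which the
lower central series quotients and the Chen groups of $K$ and $G$ always agree
in these degrees. The criterion involves $H_2(Q)$ and $H_3(Q)$. We also find
the exact obstruction to a non-split Falk--Randell theorem, and we characterize
the quotients for which the first characteristic and resonance varieties of
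$G$ map onto those of $K$, in the latter case when $K$ has no cubic relations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{Overview}
The lower central series $\{\gamma_n(G)\}_{n\ge 1}$ of a group $G$ gives rise
to two graded Lie algebras, $\gr(G)$ and the Chen Lie algebra $\gr(G/G'')$.
When $b_1(G)$ is finite, their graded ranks are the LCS ranks $\phi_n(G)$ and
the Chen ranks $\theta_n(G)$. By work of Massey \cite{Ms}, the Chen ranks can
be read off the Alexander invariant $B(G)=G'/G''$, a module which also
determines the characteristic varieties of $G$ away from the identity.

In \cite{Su}, Suciu compared these invariants for the first two groups in an
exact sequence
\begin{equation}
\label{eq:ext}
1\longrightarrow K\xrightarrow{\ \iota\ } G\xrightarrow{\ \pi\ } Q
\longrightarrow 1
\end{equation}
that stays exact after abelianization. Assuming $Q$ is abelian, he proved that
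$\theta_n(K)\le\theta_n(G)$, with equality for $n\ge 2$ if the sequence splits
\cite[Theorems 1.2--1.4]{Su}. He also related the cohomology jump loci of $K$
and $G$. The equality rests on a theorem of Falk and Randell \cite{FR}. The
recent extensions of that theorem by Darn\'e and Suciu \cite{DS}, and the
applications to Milnor fibers in \cite{Su-mf}, likewise concern split
extensions.

Here we drop the splitting hypothesis and allow $Q$ to be non-abelian. For
each of the above conclusions, we find the exact class of quotients for which
it holds.

\subsection{Exact sequences and lower central series}
Throughout, $\k$ is one of the rings $\Z$, $\Q$, or $\Z_p=\Z/p\Z$, with $p$
prime. We write $\gamma^{\k}_n(G)$ for the corresponding lower central series
of Stallings \cite{St}. Thus $\gamma^{\Z}_n=\gamma_n$, the group
$\gamma^{\Q}_n(G)$ consists of the elements having a positive power in
$\gamma_n(G)$, and
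$\gamma^p_{n+1}(G)=\gamma^p_n(G)^p\,[G,\gamma^p_n(G)]$. Put
$G'_{\k}=\gamma_2^{\k}(G)$ and $G''_{\k}=(G'_{\k})'_{\k}$. For $\k=\Z$ or $\Q$,
set
\[
\gr_n(G;\k)=\gr_n(G)\otimes\k,\qquad \ch_n(G;\k)=\gr_n(G/G'')\otimes\k .
\]
For $\k=\Z_p$, use instead $\gr^p_n(G)$ and $\gr^p_n(G/G''_p)$, whose
dimensions are $\phi^p_n(G)$ and $\theta^p_n(G)$.

We call \eqref{eq:ext} \emph{$\k$-exact} if $H_1(K;\k)\to H_1(G;\k)$ is
injective, that is, if $K\cap G'_{\k}=K'_{\k}$. For $\k=\Z$ and $\k=\Z_p$,
these are the ab-exact and $p$-exact sequences of \cite{Su}. Both the ab-exact
and the abf-exact sequences of that paper are $\Q$-exact.

\subsection{Chen ranks in group extensions}
Our first result turns the three inequalities of \cite{Su} into equalities.

\begin{theorem}
\label{thm:abelian}
Suppose \eqref{eq:ext} is $\k$-exact and $Q'_{\k}=1$; that is, $Q$ is abelian,
torsion-free abelian, or elementary abelian of exponent dividing $p$,
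respectively. Then $\gamma^{\k}_n(K)=\gamma^{\k}_n(G)$ and
$\gamma^{\k}_n(K/K''_{\k})=\gamma^{\k}_n(G/G''_{\k})$ for all $n\ge 2$. In
particular, the corresponding LCS ranks and Chen ranks of $K$ and $G$ agree for
$n\ge 2$.
\end{theorem}

This is elementary, and over $\Z$ it is a quick consequence of the commutator
calculus of Kaloujnine and Hall \cite{Hall}. Our main result determines how far
it extends. Put $A=Q_{\ab}$ if $\k=\Z$ or $\Q$, and $A=H_1(Q;\Z_p)$ if
$\k=\Z_p$.

\begin{theorem}
\label{thm:main}
For a finitely generated group $Q$, the following are equivalent.
\begin{enumerate}
\item \label{m1}
The map $H_2(Q;\k)\to H_2(A;\k)$ is bijective and the map
$H_3(Q;\k)\to H_3(A;\k)$ is surjective.
\item \label{m2}
For every $\k$-exact sequence with quotient $Q$ and every $n\ge 2$, the map
$\iota$ induces isomorphisms $\gr_n(K;\k)\cong\gr_n(G;\k)$ and
$\ch_n(K;\k)\cong\ch_n(G;\k)$.
\end{enumerate}
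If $\k=\Z$ or $\Q$, these conditions are also equivalent to the next one.
\begin{enumerate}
\setcounter{enumi}{2}
\item \label{m3}
For every ab-exact sequence with quotient $Q$ and $\gamma_4(K)=1$, the map
$\gr_n(K;\k)\to\gr_n(G;\k)$ is bijective for $n=2$ and $n=3$.
\end{enumerate}
When $Q$ is finitely presented, it suffices in \eqref{m3} to take $K$ finitely
generated.
\end{theorem}

Condition \eqref{m1} holds over $\Z$ for knot groups, and over $\Q$ for finite
groups and for groups of two-component links with non-zero linking number. The
requirement on $H_3$ does not follow from the one on $H_2$; see
\S\ref{subsec:discussion}. Outside this class of quotients, even the
inequality between Chen ranks fails.

\begin{corollary}
\label{cor:ranks}
For a finitely presented group $Q$, the following are equivalent.
\begin{enumerate}
\item \label{c1}
Condition \eqref{m1} of Theorem \ref{thm:main} holds over $\Q$.
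\item \label{c2}
For every $\Q$-exact sequence of finitely generated groups with quotient $Q$,
we have $\phi_n(K)=\phi_n(G)$ and $\theta_n(K)=\theta_n(G)$ for all $n\ge 2$.
\item \label{c3}
For every ab-exact sequence of finitely generated groups with quotient $Q$,
we have $\theta_n(K)\le\theta_n(G)$ for $n=2,3,4$.
\end{enumerate}
\end{corollary}

\subsection{A non-split Falk--Randell theorem}
\label{intro:fr}
For an arbitrary quotient, one may ask whether the sequence
\begin{equation}
\label{eq:gr}
0\longrightarrow\gr(K)\longrightarrow\gr(G)\longrightarrow\gr(Q)
\longrightarrow 0
\end{equation}
is exact. For ab-exact sequences this holds if the sequence splits \cite{FR},
or if $\gr(K)$ has trivial center \cite{Ih}. To find the optimal hypothesis on
$Q$, write $Q=F/R$ with $F$ free, and set
\begin{equation}
\label{eq:rn}
R_1=R,\qquad R_2=R\cap F',\qquad R_{n+1}=[F,R_n]\quad (n\ge 2).
\end{equation}
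The groups $D_n=(R\cap\gamma_n(F))/R_n$ are abelian, and for $n\ge2$ they are
quotients of the classical Baer invariants of $Q$ \cite{Baer}.

\begin{theorem}
\label{thm:fr}
Let $Q=F/R$ be any group.
\begin{enumerate}
\item \label{f1}
For every ab-exact sequence with quotient $Q$, the group
$(K\cap\gamma_n(G))/\gamma_n(K)$ is a quotient of $D_n$. There is one such
sequence for which it is isomorphic to $D_n$ for all $n$.
\item \label{f2}
The sequence \eqref{eq:gr} is exact for every ab-exact sequence with quotient
$Q$ if and only if all the groups $D_n$ vanish.
\item \label{f3}
It is exact after tensoring with $\Q$ for every $\Q$-exact sequence with
quotient $Q$ if and only if all the groups $D_n$ are torsion.
\end{enumerate}
\end{theorem}

The extremal extension is built from the groups of polynomial sequences of
Lazard \cite{Lazard} and Leibman \cite{Leibman}; see also \cite[\S6]{GT}.

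\subsection{Characteristic varieties in group extensions}
For a finitely generated group $G$, let $\VV_k(G)$ be the set of characters
$\rho\in\T_G=\Hom(G,\C^*)$ with $\dim H^1(G;\C_\rho)\ge k$. (The homological
definition differs by $\rho\mapsto\rho^{-1}$, which affects none of our
statements.) In \cite[Theorem 1.5]{Su}, these varieties are compared for $K$
and $G$ when $Q$ is abelian.

\begin{theorem}
\label{thm:cv}
Let $Q$ be a finitely generated group.
\begin{enumerate}
\item \label{v1}
For every exact sequence \eqref{eq:ext} with $K$ finitely generated,
$\iota^*(\VV_k(G))\subseteq\VV_k(K)\cup\{1\}$ for all $k\ge1$.
\item \label{v2}
The equality $\iota^*(\VV_1(G))=\VV_1(K)$ holds away from $1$ for all such
sequences that are ab-exact if and only if every finite quotient of $Q$ is
abelian.
\end{enumerate}
\end{theorem}

\subsection{Resonance varieties in group extensions}
Let $\h(G)$ be the holonomy Lie algebra of $G$ over $\C$, and let
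$\RR_k(G)\subseteq H^1(G;\C)$ be the resonance varieties; definitions are
recalled in \S\ref{sect:res}. We say that $K$ \emph{has no cubic relations} if
the canonical map $\h_3(K)\to\gr_3(K)\otimes\C$ is injective. Graded formal
groups, and in particular $1$-formal groups, have this property.

\begin{theorem}
\label{thm:res}
Let $Q$ be a finitely generated group.
\begin{enumerate}
\item \label{r1}
For every $\Q$-exact sequence \eqref{eq:ext} with $K$ finitely generated,
$\iota^*(\RR_k(G))\subseteq\RR_k(K)\cup\{0\}$ for all $k\ge1$.
\item \label{r2}
The equality $\iota^*(\RR_1(G))=\RR_1(K)$ holds away from $0$ for all such
sequences in which $K$ has no cubic relations if and only if every irreducible
finite-dimensional representation of $\h(Q)$ has dimension $1$.
\end{enumerate}
\end{theorem}

By Lie's theorem, the last condition holds whenever $\h(Q)$ is solvable. Cases
(2) and (3) of \cite[Theorem 1.6]{Su} assume that $Q$ is abelian and that both
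$K$ and $G$ are $1$-formal. Of these formality hypotheses, then, only a
condition on $K$ in degree $3$ is needed. Some condition on $K$ is necessary:
Example \ref{ex:stallings} shows that the surjectivity asserted in case (1) of
that theorem, where only $G$ is assumed graded formal, is false.

\subsection{Organization}
Abelian quotients are treated in \S\ref{sect:abelian}, and Theorem
\ref{thm:fr} is proved in \S\ref{sect:lcs}. We prove Theorem \ref{thm:main}
over $\Z$ and $\Q$ in \S\ref{sect:chen}, and over $\Z_p$ in \S\ref{sect:p}.
The jump loci occupy \S\ref{sect:cv} and \S\ref{sect:res}.

\section{Extensions with abelian quotient}
\label{sect:abelian}

We begin with the facts about split extensions on which we rely, and deduce
Theorem \ref{thm:abelian} from them.

\subsection{Split extensions}
We write $[x,y]=xyx^{-1}y^{-1}$. An \emph{N-series} is a descending sequence of
subgroups with $[U_m,U_n]\subseteq U_{m+n}$ for $m,n\ge1$. Each series
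$\gamma^{\k}(G)$ is an N-series. It is the fastest descending central series
whose quotients are, respectively, arbitrary, torsion-free, or killed by $p$.
Moreover, $\gr(G)\otimes\Q=\gr^{\Q}(G)\otimes\Q$; see \cite{BL, DS}.

\begin{theorem}[\cite{FR, BG, DS}]
\label{thm:split}
If a group $T$ acts on $K$ and the induced action on $H_1(K;\k)$ is trivial,
then $\gamma^{\k}_n(K\rtimes T)=\gamma^{\k}_n(K)\rtimes\gamma^{\k}_n(T)$ for all
$n\ge1$.
\end{theorem}

In a $\k$-exact sequence, $G$ acts trivially on $H_1(K;\k)$ by conjugation.
Applying the theorem to $K\rtimes G$ gives
\begin{equation}
\label{eq:kh}
[\gamma^{\k}_m(G),\gamma^{\k}_n(K)]\subseteq\gamma^{\k}_{m+n}(K)
\qquad (m,n\ge1),
\end{equation}
and shows that $\gr^{\k}(G)$ acts on $\gr^{\k}(K)$ by derivations.

\subsection{Removing the splitting}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Since $Q'_{\k}=1$, we have $G'_{\k}=K\cap G'_{\k}=K'_{\k}$. Suppose
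$\gamma^{\k}_n(G)=\gamma^{\k}_n(K)$ for some $n\ge2$. By \eqref{eq:kh}, the
group $\gamma^{\k}_n(G)/\gamma^{\k}_{n+1}(K)$ is central in
$G/\gamma^{\k}_{n+1}(K)$. It is torsion-free if $\k=\Q$, and killed by $p$ if
$\k=\Z_p$. Hence $\gamma^{\k}_{n+1}(G)\subseteq\gamma^{\k}_{n+1}(K)$, and the
opposite inclusion is clear.

We also have $K''_{\k}=G''_{\k}$, so the sequence
$1\to K/K''_{\k}\to G/G''_{\k}\to Q\to1$ is $\k$-exact. The second assertion is
the first one applied to this sequence.
\end{proof}

\section{Lower central series of non-split extensions}
\label{sect:lcs}

In this section we bound the difference between $K\cap\gamma_n(G)$ and
$\gamma_n(K)$, and construct an extension attaining the bound.

\subsection{An upper bound}
The series \eqref{eq:rn} satisfies $R_n\subseteq\gamma_n(F)$ and
$[F,R_n]\subseteq R_{n+1}$ for all $n\ge1$. By the three subgroups lemma,
\begin{equation}
\label{eq:frn}
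[\gamma_m(F),R_n]\subseteq R_{m+n}.
\end{equation}
Thus $\{R_n\}$ is an N-series, and $D_n$ is abelian.

\begin{lemma}
\label{lem:lift}
Let \eqref{eq:ext} be $\k$-exact, where $\k=\Z$ or $\Q$, and let
$\varphi\colon F\to G$ lift the projection $F\to Q$. Then, for all $n\ge1$,
\begin{enumerate}
\item \label{l1} $\varphi(R_n)\subseteq\gamma^{\k}_n(K)$;
\item \label{l2} $\gamma_n(G)\subseteq\gamma^{\k}_n(K)\,\varphi(\gamma_n(F))$;
\item \label{l3}
$K\cap\gamma_n(G)\subseteq\gamma^{\k}_n(K)\,\varphi(R\cap\gamma_n(F))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi(R)\subseteq K$ and
$\varphi(R_2)\subseteq K\cap G'\subseteq K'_{\k}$, so \eqref{l1} follows from
\eqref{eq:kh} by induction. Let $F$ act on $K$ through $\varphi$. The
homomorphism $K\rtimes F\to G$, $(k,x)\mapsto k\varphi(x)$, is onto, so it maps
$\gamma_n(K\rtimes F)$ onto $\gamma_n(G)$. Theorem \ref{thm:split} now gives
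\eqref{l2}. Finally, $k\varphi(x)\in K$ only if $x\in R$, which gives
\eqref{l3}.
\end{proof}

\subsection{Polynomial sequences}
The next result realizes a prescribed series as the trace of a lower central
series. It supplies all the extremal examples for Theorems \ref{thm:main} and
\ref{thm:fr}.

\begin{proposition}
\label{prop:realize}
Let $E$ be a group, and let $R=R_1\supseteq R_2\supseteq\cdots$ be an N-series
of subgroups with $[E,R_n]\subseteq R_{n+1}$ for all $n$. There is a group
$G\supseteq E$ and a normal subgroup $K\triangleleft G$, with $G=KE$ and
$K\cap E=R$, such that the following hold.
\begin{enumerate}
\item \label{p1}
$R\cap\gamma_n(K)=R_n$ for all $n$. If $R\cap E'\subseteq R_2$, the sequence
$1\to K\to G\to E/R\to1$ is ab-exact.
\item \label{p2}
If $R$ is abelian, so is $K'$. If $R_c=1$ for some $c\ge2$, then
$\gamma_c(K)=1$, and $K$ is finitely generated provided $R$ is.
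\item \label{p3}
If $R_n^p\subseteq R_{n+1}$ for all $n$ and $R\cap E'_p\subseteq R_2$, then the
sequence is $p$-exact and $R\cap\gamma^p_n(K)=R_n$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E^{\Z}$ be the group of all functions $\Z\to E$, and identify $E$ with the
constant functions. We work in $E^{\Z}\rtimes\langle t\rangle$, where $t$ has
infinite order and acts by the shift. Put $\partial f=[t,f]$, so that
$(\partial f)(m)=f(m+1)f(m)^{-1}$, and define
\[
P_n=\{f\in E^{\Z}\mid \text{$\partial^if$ takes values in $R_{n+i}$ for all
$i\ge0$}\}.
\]

Call an N-series $\{U_n\}$ of subgroups of $E^{\Z}$ \emph{admissible} if each
term is normalized by $t$ and $[E,U_n]\subseteq U_{n+1}$. Given such a series,
let $U_n^+=\{f\in U_n\mid\partial f\in U_{n+1}\}$. This is the preimage of the
subgroup of $U_n/U_{n+1}$ fixed by $t$, so it is a $t$-invariant subgroup lying
between $U_{n+1}$ and $U_n$. The commutator maps
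\[
U_m/U_{m+1}\times U_n/U_{n+1}\to U_{m+n}/U_{m+n+1},\qquad
[x,-]\colon U_n/U_{n+1}\to U_{n+1}/U_{n+2}
\]
commute with $t$, where $x\in E$. They therefore preserve fixed elements, and
$\{U_n^+\}$ is admissible. Start from $U_n=R_n^{\Z}$ and iterate. After $j$
steps we have imposed the conditions defining $P_n$ for $i\le j$. Taking the
intersection, we see that $\{P_n\}$ is admissible. By definition,
$\partial P_n\subseteq P_{n+1}$ and $P_n\cap E=R_n$.

Set $K=P_1\langle t\rangle$ and $G=KE$. Since $E$ commutes with $t$, we have
$K\triangleleft G$, $K\cap E=R$, $[G,K]\subseteq P_2$, and
$[G,P_n]\subseteq P_{n+1}$. Given $f\in P_{n+1}$, let $g$ be the function with
$g(0)=1$ and $\partial g=f$. It takes values in $R_{n+1}$, and so lies in
$P_n$. Therefore
\[
[G,K]=K'\qquad\text{and}\qquad \gamma_n(K)=P_n\quad(n\ge2).
\]
It follows that $G'=K'E'$, so $K\cap G'=K'(R\cap E')$. As $R_2\subseteq K'$,
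this proves \eqref{p1}.

The identity $\partial(fg)=\partial f\cdot f(\partial g)f^{-1}$ shows that
$\partial$ induces homomorphisms $P_n/P_{n+1}\to P_{n+1}/P_{n+2}$. Hence
$f\mapsto(\partial^if(0))_{i\ge0}$ defines a homomorphism
\begin{equation}
\label{eq:taylor}
P_n/P_{n+1}\longrightarrow\prod\nolimits_{i\ge0}R_{n+i}/R_{n+i+1}.
\end{equation}
It is injective, because for $f\in P_n$ the function $\partial^if$ is constant
modulo $R_{n+i+1}$. If $R_c=1$, then $P_c=1$. If $R$ is also finitely
generated, then it is a finitely generated nilpotent group, and the target of
\eqref{eq:taylor} is finitely generated. Since $K'\subseteq R^{\Z}$, claim
\eqref{p2} follows.

Under the hypotheses of \eqref{p3}, we have $G'_p=K'_pE'_p$, and so
$K\cap G'_p=K'_p(R\cap E'_p)=K'_p$. By \eqref{eq:taylor}, each $P_n/P_{n+1}$ is
killed by $p$. We claim that $[t^{p^j},P_n]\subseteq P_{n+j+1}$ for $j\ge0$.
Indeed, if conjugation by $t^{p^j}$ sends $f$ to $hf$ with $h\in P_{n+j+1}$,
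then its $p$-th power sends $f$ to $h^pf\equiv f$ modulo $P_{n+j+2}$.
Consequently, the groups $P_n\langle t^{p^{n-1}}\rangle$ form a central series
of $K$ with quotients killed by $p$. They contain the groups $\gamma^p_n(K)$,
and they meet $R$ in $R_n$. This proves \eqref{p3}.
\end{proof}

\subsection{Exactness of the associated graded sequence}

\begin{proof}[Proof of Theorem \ref{thm:fr}]
By Lemma \ref{lem:lift} with $\k=\Z$, the map $\varphi$ induces a surjection
$D_n\to(K\cap\gamma_n(G))/\gamma_n(K)$. Apply Proposition \ref{prop:realize} to
$E=F$ and the series \eqref{eq:rn}, and let $\varphi$ be the inclusion. The
surjection is then injective, since $R\cap\gamma_n(K)=R_n$. This proves
\eqref{f1}.

The kernel of the surjection $\gr_n(G)\to\gr_n(Q)$ is
$(K\cap\gamma_n(G))/(K\cap\gamma_{n+1}(G))$. By induction on $n$, the sequence
\eqref{eq:gr} is exact if and only if $K\cap\gamma_n(G)=\gamma_n(K)$ for all
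$n$. Likewise, it is rationally exact if and only if every element of
$K\cap\gamma_n(G)$ has a positive power in $\gamma_n(K)$, for all $n$. Part
\eqref{f2} and the forward implication in \eqref{f3} now follow from
\eqref{f1}. If $D_n$ is torsion and the sequence is $\Q$-exact, then Lemma
\ref{lem:lift} gives $K\cap\gamma_n(G)\subseteq\gamma^{\Q}_n(K)$, because
$K/\gamma^{\Q}_n(K)$ is torsion-free. This completes the proof.
\end{proof}

\begin{corollary}
\label{cor:closure}
The class of groups $Q$ satisfying the conditions of Theorem
\ref{thm:fr}\eqref{f2} contains the abelian groups and the free groups, and is
closed under ab-exact extensions. In particular, it contains the pure braid
groups and all other iterated almost direct products of free groups.
\end{corollary}

\begin{proof}
For abelian groups use Theorem \ref{thm:abelian}, and for free groups take
$R=1$. Let $1\to Q_1\to Q\to Q_2\to1$ be ab-exact, with $Q_1$ and $Q_2$ in the
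class. Given an ab-exact sequence \eqref{eq:ext}, put $G_1=\pi^{-1}(Q_1)$. Then
$K\cap G_1'\subseteq K\cap G'=K'$. Since $Q_1\cap Q'=Q_1'$, we also have
$G_1\cap G'\subseteq(K\cap G')G_1'=G_1'$. Thus both inclusions
$K\le G_1\le G$ give ab-exact sequences, and
$K\cap\gamma_n(G)=K\cap\gamma_n(G_1)=\gamma_n(K)$.
\end{proof}

\begin{example}
The Heisenberg group is not in this class. Here $F$ has rank $2$ and
$R=\gamma_3(F)$, so $R_3=\gamma_4(F)$ and $D_3\cong\Z^2$.
\end{example}

\section{Chen ranks in group extensions}
\label{sect:chen}

We now fix a finitely generated group $Q=F/R$, with $F$ free of finite rank,
and translate the homological condition of Theorem \ref{thm:main} into a
statement about the series $\{R_n\}$.

\subsection{The homological condition}
Let $N=\ker(Q\to A)$. The first lemma holds for all three rings $\k$.

\begin{lemma}
\label{lem:homology}
Condition \eqref{m1} of Theorem \ref{thm:main} holds if and only if the
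coinvariants $H_1(N;\k)_A$ and $H_2(N;\k)_A$ both vanish.
\end{lemma}

\begin{proof}
Since $H_1(Q;\k)\cong H_1(A;\k)$, the five-term sequence identifies
$H_1(N;\k)_A$ with the cokernel of $H_2(Q;\k)\to H_2(A;\k)$. Suppose this
cokernel vanishes. The $\k[A]$-module $H_1(N;\k)$ is finitely generated,
because $Q$ is finitely generated and $A$ is finitely presented. By Nakayama's
lemma, it is killed by an element of augmentation $1$. That element acts on
$H_*(A;H_1(N;\k))$ both as zero and as the identity, so these groups vanish.
The Hochschild--Serre spectral sequence now yields an exact sequence
\[
H_3(Q;\k)\to H_3(A;\k)\to H_2(N;\k)_A\to H_2(Q;\k)\to H_2(A;\k)\to0,
\]
and the lemma follows.
\end{proof}

\subsection{A criterion in degrees two and three}
The next lemma will be used both for free Lie algebras and for holonomy Lie
algebras.

\begin{lemma}
\label{lem:lie}
Let $\g$ be a graded Lie algebra over a commutative ring, with generators in
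degree $1$ and relations in degree $2$. Let $\g$ act by derivations on a graded
Lie algebra $\s=\bigoplus_{n\ge2}\s_n$, compatibly with the gradings, so that
$\s_{n+1}$ is spanned by $\g_1\cdot\s_n$ for $n\ge2$. Let $\mu\colon\s\to\g$ be
a $\g$-equivariant morphism of graded Lie algebras with $\mu(x)\cdot y=[x,y]$
for $x,y\in\s$. If $\mu_2$ is bijective and $\mu_3$ is injective, then $\mu$
maps $\s$ isomorphically onto $\g_{\ge2}$.
\end{lemma}

\begin{proof}
Extend the bracket of $\s$ to an alternating bracket on
$\mathfrak e=\g_1\oplus\s$ by setting $[v,w]=\mu_2^{-1}([v,w]_{\g})$ and
$[v,x]=v\cdot x$, for $v,w\in\g_1$ and $x\in\s$. The map
$\mathrm{id}\oplus\mu\colon\mathfrak e\to\g$ preserves brackets. The Jacobi
identity holds for three elements of $\g_1$ because $\mu_3$ is injective. For
$v,w\in\g_1$ and $x\in\s$, it holds because
\[
v\cdot(w\cdot x)-w\cdot(v\cdot x)=[v,w]_{\g}\cdot x=[[v,w],x].
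\]
In the remaining cases it holds because $\g$ acts by derivations on the Lie
algebra $\s$.

Thus $\mathfrak e$ is a Lie algebra generated by $\g_1$, in which the quadratic
relations of $\g$ hold. We obtain a surjection $\g\to\mathfrak e$ whose
composite with $\mathrm{id}\oplus\mu$ is the identity. Hence both maps are
bijective.
\end{proof}

For the rest of this section, $\k=\Z$ or $\Q$. We use the following standard
fact.
\begin{itemize}
\item[$(*)$] Suppose a homomorphism of groups preserves given finite central
series, and induces isomorphisms on their successive quotients tensored with
$\k$. Then it induces an isomorphism on $H_1(-;\k)$.
\end{itemize}
Over $\Z$, the homomorphism is itself bijective. Over $\Q$, it becomes
bijective after rationalization, an exact functor on nilpotent groups which
preserves rational homology \cite{HMR}.

The inclusions $R_n\subseteq\gamma_n(F)$ induce maps
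\[
\mu_n\colon(R_n/R_{n+1})\otimes\k\longrightarrow\gr_n(F;\k).
\]
Note that $\coker\mu_2=\gr_2(Q;\k)$, and that if $\mu_2$ is onto, then so is
$\mu_n$ for every $n\ge2$.

\begin{proposition}
\label{prop:mu}
The following are equivalent.
\begin{enumerate}
\item \label{u1} $H_1(Q';\k)_A=H_2(Q';\k)_A=0$.
\item \label{u2} $\mu_2$ and $\mu_3$ are bijective.
\item \label{u3} $\mu_n$ is bijective for all $n\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ be the augmentation ideal of the Noetherian ring $\k[F_{\ab}]$. As $F'$
is free, the five-term sequence of $1\to R_2\to F'\to Q'\to1$ is an exact
sequence of $\k[F_{\ab}]$-modules,
\[
0\longrightarrow H\longrightarrow M\xrightarrow{\ \nu\ }B\longrightarrow C
\longrightarrow0,
\]
where $H=H_2(Q';\k)$, $M=(R_2/[F',R_2])\otimes\k$, $B=(F'/F'')\otimes\k$, and
$C=H_1(Q';\k)$. The modules $B$ and $C$ are finitely generated, and condition
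\eqref{u1} says that $C=IC$ and $H=IH$.

The submodules $I^jM$ and $I^jB$ are spanned by the images of $R_{j+2}$ and
$\gamma_{j+2}(F)$. Let $\nu_j\colon M/I^jM\to B/I^jB$ be the induced map. Since
$[F',R_2]\subseteq R_4$ and $F''\subseteq\gamma_4(F)$, the maps induced by
$\nu$ on $M/IM$ and $IM/I^2M$ are $\mu_2$ and $\mu_3$.

\eqref{u1}$\Rightarrow$\eqref{u2}.
Localize at $1+I$, which does not change the $I$-adic quotients. This kills
$C$, so $\nu$ becomes onto. Its kernel lies in $I^jM$ for every $j$, because
$H=I^jH$. Hence every $\nu_j$ is bijective, and so are $\mu_2$ and $\mu_3$.

\eqref{u2}$\Rightarrow$\eqref{u3}.
By \eqref{eq:frn}, commutators define an action of the free Lie algebra
$\g=\gr(F)\otimes\k$ on $\s=\bigoplus_{n\ge2}(R_n/R_{n+1})\otimes\k$. The
hypotheses of Lemma \ref{lem:lie} are satisfied.

\eqref{u3}$\Rightarrow$\eqref{u1}.
We have $C/IC=\coker\mu_2=0$. By $(*)$, the map
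$R_2/R_{j+2}\to F'/\gamma_{j+2}(F)$ induces an isomorphism on $H_1(-;\k)$. This
isomorphism is a surjection onto $M/I^jM$ followed by $\nu_j$. Hence $\nu_j$ is
injective, and $H\subseteq I^jM$ for all $j$. Since $M/H$ is finitely
generated, $M=M_0+H$ for some finitely generated submodule $M_0$. Then
\[
H=H\cap(I^jM_0+I^jH)=(H\cap I^jM_0)+I^jH.
\]
For large $j$, the Artin--Rees lemma gives
$H\cap I^jM_0\subseteq I(H\cap M_0)$. Therefore $H=IH$.
\end{proof}

\subsection{The integral and rational cases}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\k=\Z$ and $\k=\Q$]
\eqref{m1}$\Rightarrow$\eqref{m2}.
By Lemma \ref{lem:homology} and Proposition \ref{prop:mu}, the maps $\mu_j$ are
bijective for $j\ge2$. Let $n\ge2$ and $r\in R\cap\gamma_n(F)$, so that
$r\in R_2$. Using the injectivity of $\mu_2,\dots,\mu_{n-1}$ in turn, we find
that $r\in R_n$ if $\k=\Z$, and that a positive power of $r$ lies in $R_n$ if
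$\k=\Q$. Thus $D_n\otimes\k=0$ for all $n$. By Theorem \ref{thm:fr}, the map
$\gr_n(K;\k)\to\gr_n(G;\k)$ is injective.

By Lemma \ref{lem:lift}\eqref{l2}, the target is spanned by the images of
$\gamma^{\k}_n(K)$ and $\gamma_n(F)$. Since $\mu_n$ is onto, we may replace
$\gamma_n(F)$ by $R_n$, which $\varphi$ sends into $\gamma^{\k}_n(K)$. So the
map is also surjective.

Now apply $(*)$ to $K'/\gamma_n(K)\to G'/\gamma_n(G)$. We obtain compatible
isomorphisms
\begin{equation}
\label{eq:alex}
\big(K'/K''\gamma_n(K)\big)\otimes\k\ \cong\
\big(G'/G''\gamma_n(G)\big)\otimes\k\qquad(n\ge2).
\end{equation}
On each side, the kernel of the projection from level $n+1$ to level $n$ is
$\ch_n(-;\k)$. This proves \eqref{m2}.

\eqref{m2}$\Rightarrow$\eqref{m3} is clear.

\eqref{m3}$\Rightarrow$\eqref{m1}.
Taking $K=1$ gives $\gr_2(Q;\k)=0$, so $\mu_2$ and $\mu_3$ are onto. Apply
Proposition \ref{prop:realize} to $E=F/R_4$ and the series $\{R_n/R_4\}$. We
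obtain an ab-exact sequence with quotient $Q$ and $\gamma_4(K)=1$, in which
$R_n/R_{n+1}$ embeds in $\gr_n(K)$ for $n=2,3$. By \eqref{m3}, the composite
\[
(R_n/R_{n+1})\otimes\k\longrightarrow\gr_n(K;\k)\longrightarrow\gr_n(G;\k)
\]
is injective. It factors through $\mu_n$, so $\mu_2$ and $\mu_3$ are bijective.
Proposition \ref{prop:mu} and Lemma \ref{lem:homology} give \eqref{m1}.

Finally, suppose $Q$ is finitely presented. Then $R/[F,R]$ is finitely
generated. So is each later quotient of the series $R$, $[F,R]$,
$[F,[F,R]],\dots$, being an image of $F_{\ab}$ tensored with the preceding one.
The fourth term of this series lies in $R_4$. Hence $R/R_4$ is finitely
generated, and so is $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ranks}]
Only \eqref{c3}$\Rightarrow$\eqref{c1} remains. Suppose first that
$\phi_2(Q)>0$. Let $J$ be the augmentation ideal of $\Z[Q]$, and let
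$W=(\Z[Q]/J^3)^m$, a finitely generated abelian group. Apply Proposition
\ref{prop:realize} to $E=W\rtimes Q$ and the series
$W=W\supseteq JW\supseteq J^2W\supseteq0$. We obtain an ab-exact sequence with
$K$ finitely generated, $K'$ abelian, $\gamma_5(K)=1$, and $W\subseteq K'$. In
particular, $\rank K'=\sum_{n=2}^4\theta_n(K)$.

If $g\in Q'$ has infinite order in $\gr_2(Q)$, then $g-1$ has infinite order in
$J^2/J^3$; see \cite{Qu}. Hence the subgroup $(g-1)W\subseteq K'\cap G''$ has
rank at least $m$. The exact sequence
\[
K'\longrightarrow G'/G''\gamma_5(G)\longrightarrow Q'/Q''\gamma_5(Q)
\longrightarrow0
\]
then gives
\[
\sum\nolimits_{n=2}^4\theta_n(G)\le
\sum\nolimits_{n=2}^4\big(\theta_n(K)+\theta_n(Q)\big)-m.
\]
For large $m$, this contradicts \eqref{c3}.

Thus $\phi_2(Q)=0$, and $\mu_n$ is onto over $\Q$ for all $n\ge2$. As in the
previous proof, $\gr_n(K;\Q)\to\gr_n(G;\Q)$ is then onto for every ab-exact
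sequence. Since $\theta_n=\phi_n$ for $n\le3$, condition \eqref{c3} forces this
map to be bijective for $n=2,3$ when $K$ is finitely generated. Theorem
\ref{thm:main} applies.
\end{proof}

\subsection{Discussion and examples}
\label{subsec:discussion}
By Massey's correspondence \cite{Ms}, the two sides of \eqref{eq:alex} are the
$I$-adic truncations of $B(K)\otimes\k$ and $B(G)\otimes\k$, each taken with
respect to its own augmentation ideal. So condition \eqref{m1} also implies
that the completed Alexander invariants agree.

\begin{example}
A knot group has $Q_{\ab}=\Z$ and $H_2(Q;\Z)=0$, so it satisfies \eqref{m1} over
$\Z$. Next, let $X$ be the complement of a two-component link, with group $Q$.
The map $H_2(X;\Z)\to H_2(\Z^2;\Z)$ is multiplication by the linking number, up
to sign, and it factors through the surjection $H_2(X;\Z)\to H_2(Q;\Z)$. Since
$H_3(\Z^2;\Z)=0$, the group $Q$ satisfies \eqref{m1} over $\Q$ exactly when the
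linking number is non-zero, and over $\Z$ exactly when it is $\pm1$.
\end{example}

\begin{example}
By Maunder's form of the Kan--Thurston theorem \cite{Ma}, there is a finite
aspherical complex with a homology equivalence to the $2$-skeleton of the
$3$-torus. Its fundamental group $Q$ has $Q_{\ab}=\Z^3$, and
$H_2(Q;\Z)\to H_2(\Z^3;\Z)$ is bijective, but $H_3(Q;\Z)=0$. Hence there is an
ab-exact sequence of finitely generated groups with quotient $Q$ in which
$\theta_n(K)>\theta_n(G)$ for $n=2$ or $n=3$.
\end{example}

\section{$p$-Exact sequences}
\label{sect:p}

We now take $\k=\Z_p$, so that $N=Q'_p$ and $A=Q/N$ is a finite $p$-group. The
augmentation ideal of $\Z_p[A]$ is nilpotent. By Lemma \ref{lem:homology},
condition \eqref{m1} therefore says that $H_1(N;\Z_p)=H_2(N;\Z_p)=0$. Note that
the vanishing of $H_1(N;\Z_p)$ implies $N=\gamma^p_n(Q)$ for all $n\ge2$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\k=\Z_p$]
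\eqref{m1}$\Rightarrow$\eqref{m2}.
Fix $n\ge2$. We first show that $K\cap\gamma^p_n(G)=\gamma^p_n(K)$. Dividing by
$\gamma^p_n(K)$, we may assume that this subgroup is trivial. Put
$X=\gamma^p_n(G)$ and $Y=K\cap X$. By \eqref{eq:kh}, the group $X$ centralizes
$K$. So $X$ is a central extension of $N$ by $Y$, and $Y$ is killed by a power
of $p$.

Filtering $Y$ by its subgroups $p^iY$, we obtain $H^1(N;Y)=H^2(N;Y)=0$. Hence
$Y$ has a unique complement $N_0$ in $X$. By uniqueness, $N_0$ is normal in
$G$. It meets $K$ trivially and lies in $G'_p$, so the sequence
$1\to K\to G/N_0\to A\to1$ is $p$-exact. Theorem \ref{thm:abelian} gives
$\gamma^p_n(G/N_0)=1$. Thus $X=N_0$ and $Y=1$, as claimed.

Return to the original sequence. Both $G'_p$ and $\gamma^p_n(G)$ map onto $N$,
so $G'_p=K'_p\,\gamma^p_n(G)$. Therefore $\iota$ induces compatible
isomorphisms $K'_p/\gamma^p_n(K)\cong G'_p/\gamma^p_n(G)$ for all $n\ge2$. This
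gives the assertion about $\gr_n(-;\Z_p)$. Applying $H_1(-;\Z_p)$ gives the one
about $\ch_n(-;\Z_p)$.

\eqref{m2}$\Rightarrow$\eqref{m1}.
Taking $K=1$ gives $H_1(N;\Z_p)_A=\gr^p_2(Q)=0$, and so $H_1(N;\Z_p)=0$. Put
$S=R\cap F'_p$ and $E=F/S^p[F'_p,S]$. Let $\bar R$ and $M$ be the images of $R$
and $S$ in $E$. The five-term sequence of $1\to S\to F'_p\to N\to1$ identifies
$H_2(N;\Z_p)$ with $M\cap E''_p$. For $n\ge2$ we have
$E'_p=M\gamma^p_n(E)$, and $M$ is elementary abelian, so
$E''_p\subseteq\gamma^p_n(E)$.

The group $M$ is a module over $\Z_p[F/F'_p]$, whose augmentation ideal $I$ is
nilpotent. Apply Proposition \ref{prop:realize}\eqref{p3} to the series
$\bar R_1=\bar R$ and $\bar R_n=I^{n-2}M$ for $n\ge2$, and choose $c\ge2$ with
$\bar R_c=1$. In the resulting $p$-exact sequence, \eqref{m2} implies
$K\cap\gamma^p_c(G)=\gamma^p_c(K)$. Hence
$M\cap E''_p\subseteq\bar R\cap\gamma^p_c(K)=1$, and $H_2(N;\Z_p)=0$.
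\end{proof}

\section{Characteristic varieties in group extensions}
\label{sect:cv}

The comparison of characteristic varieties reduces, by the standard
inflation--restriction argument, to the existence of a common eigenvector for
$Q$.

\begin{proof}[Proof of Theorem \ref{thm:cv}]
Let $\rho\in\T_G$, and suppose $\sigma=\iota^*(\rho)$ is non-trivial. Then
$H^0(K;\C_\rho)=0$, and $H^1(K;\C_\rho)$ is a finite-dimensional representation
of $Q$. The characters of $G$ extending $\sigma$ are the products $\rho\chi$
with $\chi\in\T_Q$, and the inflation--restriction sequence gives
\begin{equation}
\label{eq:infres}
H^1(G;\C_{\rho\chi})\cong\big(H^1(K;\C_\rho)\otimes\C_\chi\big)^Q.
\end{equation}
This proves \eqref{v1}. It also shows that $\sigma\in\iota^*(\VV_1(G))$ if and
only if $Q$ has a common eigenvector in $H^1(K;\C_\rho)$.

Suppose all finite quotients of $Q$ are abelian, and the sequence is ab-exact.
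Every $\sigma\in\VV_1(K)\setminus\{1\}$ extends to a character $\rho$ of $G$,
since $K_{\ab}$ embeds in $G_{\ab}$. The image of $Q$ in
$\mathrm{GL}(H^1(K;\C_\rho))$ is a finitely generated linear group, so it is
residually finite by Malcev's theorem. It is therefore abelian, and has a
common eigenvector.

Conversely, let $\Gamma$ be a non-abelian finite quotient of $Q$, and put
\[
L=\ker\big(\Z[1/2][\Gamma]\longrightarrow\Z[1/2][\Gamma_{\ab}]\big).
\]
The representation $L\otimes\C$ is non-zero and has no one-dimensional
constituent. Let $K=L\rtimes\langle s\rangle$, where $s$ has infinite order and
acts as multiplication by $2$. Then $K$ is finitely generated and $K'=L$. Let
$Q$ act on $K$ through its action on $L$, fixing $s$. The extension
$G=K\rtimes Q$ is ab-exact.

Let $\rho$ be the character that sends $s$ to $2$ and is trivial on $L$ and on
$Q$. Then $H^1(K;\C_\rho)=\Hom(L,\C)$, which has no common eigenvector for $Q$.
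So $\iota^*(\rho)$ lies in $\VV_1(K)$ but not in $\iota^*(\VV_1(G))$.
\end{proof}

\begin{remark}
Since eigenspaces for distinct characters are independent, \eqref{eq:infres}
refines part \eqref{v1} to the inequality
\[
\sum\nolimits_{\iota^*(\rho)=\sigma}\dim H^1(G;\C_\rho)\le
\dim H^1(K;\C_\sigma)\qquad(\sigma\ne1).
\]
Next, suppose $Q_{\ab}$ is torsion-free and all finite quotients of $Q$ are
abelian. Then $\T_Q$ is connected. For $\Q$-exact sequences, the same proof
shows that $\VV_1(G)\cap\T^0_G$ maps onto $\VV_1(K)\cap\T^0_K$ away from $1$,
where $\T^0$ denotes the identity component.
\end{remark}

\section{Resonance varieties in group extensions}
\label{sect:res}

We conclude with the infinitesimal version of the preceding results. In this
section, \eqref{eq:ext} is a $\Q$-exact sequence of finitely generated groups,
and (co)homology has complex coefficients.

\subsection{Holonomy and resonance}
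The holonomy Lie algebra $\h(G)$ is the free Lie algebra on $H_1(G)$, modulo the
ideal generated by the image of the comultiplication
$H_2(G)\to\bigwedge^2H_1(G)$. The natural surjection $\h(G)\to\gr(G)\otimes\C$
is bijective in degrees $1$ and $2$ \cite[\S14]{Su}. The group $G$ is
\emph{graded formal} if it is bijective in all degrees.

A non-zero class $b\in H^1(G)$ lies in $\RR_k(G)$ when the space
$Z(b)=\{c\in H^1(G)\mid b\cup c=0\}$ has dimension at least $k+1$. Note that
$b\cup c=0$ exactly when the form $b\wedge c$ on $\bigwedge^2H_1(G)$ descends to
$\h_2(G)$. The infinitesimal Alexander invariant $\B(G)=\h(G)'/\h(G)''$ is a
$\Sym(H_1(G))$-module generated by $\h_2(G)$. Its support is $\RR_1(G)$, away
from $0$ \cite[Theorem 16.2]{Su}.

Write $V=H_1(K)\subseteq W=H_1(G)$. By \eqref{eq:kh}, we have
\begin{equation}
\label{eq:wv}
[W,V]=[V,V]\quad\text{in }\h_2(G).
\end{equation}
The kernel of $\h_2(G)\to\h_2(Q)$ is spanned by the image of
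$K\cap G'\subseteq K'_{\Q}$, so it also equals $[V,V]$. Hence $\h(Q)$ is the
quotient of $\h(G)$ by the ideal generated by $V$.

\begin{lemma}
\label{lem:action}
If $K$ has no cubic relations, then $\h(G)$ acts on $\h(K)$ by derivations,
compatibly with the gradings. The map $\h(\iota)$ is equivariant, and
$\h(\iota)(x)$ acts as $\ad x$ for $x\in\h(K)$.
\end{lemma}

\begin{proof}
Recall that $\gr(G)\otimes\C$ acts on $\gr(K)\otimes\C$, and that the latter
agrees with $\h(K)$ in degrees at most $3$. An element $w\in W$ thus gives a
linear map $V\to\h_2(K)$. Lift it to a derivation of the free Lie algebra on
$V$. This derivation sends each quadratic relation of $\h(K)$ to an element that
vanishes in $\gr_3(K)\otimes\C=\h_3(K)$, so it descends to $\h(K)$.

A quadratic relation of $\h(G)$ then gives a derivation of $\h(K)$ which sends
$V$ into $\h_3(K)$. It vanishes on $V$, as it does so in $\gr(K)\otimes\C$, and
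hence it is zero. This defines the action. The other two assertions need only
be checked on generators, where they are identities in degree $2$ that hold in
the associated graded Lie algebras.
\end{proof}

\begin{corollary}
\label{cor:holo}
Suppose $K$ has no cubic relations and $Q$ satisfies condition \eqref{m1} of
Theorem \ref{thm:main} over $\Q$. Then $\iota$ induces isomorphisms
$\h(K)'\cong\h(G)'$ and $\B(K)\cong\B(G)$. In particular, if $K$ is graded
formal, so is $G$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the map $\h(\iota)$ is bijective in degree $2$. In
degree $3$, its composite with $\h_3(G)\to\gr_3(G)\otimes\C$ is injective.
Apply Lemma \ref{lem:lie} with $\g=\h(G)$ and $\s=\h(K)'$. The last claim
follows because $\gr_{\ge2}(K;\Q)\cong\gr_{\ge2}(G;\Q)$.
\end{proof}

\subsection{Maps between resonance varieties}

\begin{proof}[Proof of Theorem \ref{thm:res}]
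\eqref{r1}
Let $b\in H^1(G)$ restrict to $a\ne0$, and choose $v_0\in V$ with $a(v_0)=1$.
Suppose $c\in Z(b)$ restricts to $0$. Then $b\wedge c$ is a functional on
$\h_2(G)$ which vanishes on $[V,V]$. By \eqref{eq:wv}, we get
$c(w)=(b\wedge c)(v_0,w)=0$ for all $w\in W$. Thus $Z(b)$ embeds in $Z(a)$,
which proves the claim.

\eqref{r2}
Suppose that the irreducible finite-dimensional representations of $\h(Q)$ have
dimension $1$, and that $K$ has no cubic relations. Let
$a\in\RR_1(K)\setminus\{0\}$. The fiber
\[
\B_a=\B(K)\Big/\sum\nolimits_{v\in V}(v-a(v))\,\B(K)
\]
is finite-dimensional and non-zero. By Lemma \ref{lem:action}, the Lie algebra
$\h(G)$ acts on $\B(K)$. The subspace $[V,V]$ acts trivially, so by
\eqref{eq:wv} the actions of $W$ and $V$ commute. Hence $\h(G)$ acts on $\B_a$,
with $v\in V$ acting as the scalar $a(v)$.

Extend $a$ linearly to $W$, view the extension as a character of $\h(G)$, and
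subtract it from this action. We obtain a representation of $\h(Q)$, which has
a one-dimensional quotient. So there are a non-zero linear map
$f\colon\h(K)'\to\C$ and a class $b\in H^1(G)$ restricting to $a$ such that
\[
f(w\cdot x)=b(w)f(x)\qquad\text{for $w\in W$ and $x\in\h(K)'$.}
\]
Choose $v_0\in V$ with $a(v_0)=1$, and set $c(w)=f(w\cdot v_0)$. Then
\[
f([w,w']\cdot v_0)=b(w)c(w')-b(w')c(w).
\]
Thus $b\wedge c$ descends to $\h_2(G)$, that is, $b\cup c=0$. For $v,v'\in V$,
the left-hand side equals $-f([v_0,[v,v']])=-f([v,v'])$. Since $\h_2(K)$
generates $\h(K)'$ under the action of $V$, the map $f$ is non-zero on
$\h_2(K)$. Therefore $b\wedge c\ne0$, and $b\in\RR_1(G)$.

Conversely, suppose $\h(Q)$ has an irreducible representation of finite
dimension $d>1$. Let $\mathfrak q$ be the rational form of $\h(Q)$. The
$d$-dimensional representations form a variety defined over $\Q$, in which the
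irreducible ones are open, so one of them is defined over a number field.
Restricting scalars, we obtain a non-zero rational representation $X$ of
$\mathfrak q$ such that $X\otimes\C$ has no one-dimensional constituent.

Let $\mathfrak k$ be the free Lie algebra on $X\oplus\Q s$. The formulas
\[
u\cdot s=0,\qquad u\cdot x=(\ad s)^n(ux)\qquad(u\in\mathfrak q_n,\ x\in X)
\]
define an action of $\mathfrak q$ on $\mathfrak k$ by derivations. It induces an
action of $\bar{\mathfrak q}=\mathfrak q/\mathfrak q_{\ge3}$ on
$\bar{\mathfrak k}=\mathfrak k/\mathfrak k_{\ge4}$. A two-step nilpotent Lie
algebra is isomorphic to its associated graded, so $\bar{\mathfrak q}$ is the
Malcev Lie algebra of $Q/\gamma_3(Q)$. We thus have a homomorphism
$Q\to\exp\bar{\mathfrak q}$ inducing the identity on $H_1(Q;\Q)$, and through it
$Q$ acts on $\exp\bar{\mathfrak k}$.

Let $K\le\exp\bar{\mathfrak k}$ be generated by the $Q$-translates of the
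exponentials of a basis of $\mathfrak k_1$. It lies in a finitely generated
subgroup of the nilpotent group
$\exp(\bar{\mathfrak k}\rtimes\bar{\mathfrak q})$, so it is finitely generated.
Its Malcev Lie algebra is $\bar{\mathfrak k}$. Hence
$\h(K)=\mathfrak k\otimes\C$, the group $K$ has no cubic relations, and
$\RR_1(K)=H^1(K)$. The extension $G=K\rtimes Q$ is $\Q$-exact, and in $\h_2(G)$
we have
\[
[u,s]=0,\qquad[u,x]=[s,ux]\qquad(u\in\mathfrak q_1,\ x\in X).
\]

Define $a\in H^1(K)$ by $a(s)=1$ and $a|_X=0$, and suppose $b\in\RR_1(G)$
restricts to $a$. There is then a non-zero $c\in Z(b)$ with $c(s)=0$. Evaluating
$b\wedge c$ on the first relation gives $c(u)=0$, so $c|_X\ne0$. The second
relation gives $c(ux)=b(u)c(x)$. Thus $X\otimes\C$ has a one-dimensional
quotient, a contradiction.
\end{proof}

\subsection{Discussion}
The hypothesis on $K$ in Theorem \ref{thm:res}\eqref{r2} cannot be replaced by
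formality of $G$, even for split extensions with $Q=\Z$.

\begin{example}
\label{ex:stallings}
Let $G=F(x_1,x_2)\times F(y_1,y_2)$, a $1$-formal group, and let $K$ be the
kernel of the map $G\to\Z$ that sends all four generators to $1$. This is the
Bestvina--Brady group of a $4$-cycle, so it is finitely generated \cite{BB}.
The normal subgroup $K'\triangleleft G$ contains
$[x_1y_1^{-1},x_2y_1^{-1}]=[x_1,x_2]$, and similarly $[y_1,y_2]$. Hence
$K'=G'$, and the extension is split and ab-exact.

We have $b_1(K)=3$ and $\phi_2(K)=\phi_2(G)=2$. So the kernel of the cup
product is a plane in $\bigwedge^2H^1(K)\cong\C^3$. It meets the plane
$a\wedge H^1(K)$ non-trivially for every $a\ne0$, and therefore
$\RR_1(K)=\C^3$. On the other hand, $\RR_1(G)$ is a union of two planes, which
cannot map onto $\C^3$.

By Theorem \ref{thm:res}, the group $K$ has a cubic relation, so it is not
graded formal. The example thus contradicts \cite[Theorem 1.6(1)]{Su}, as well
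as the assertion in \cite[Theorem 14.2]{Su} and \cite[Theorem 5.12]{SW} that
graded formality passes from an almost direct product to its normal factor.
For abelian quotients, the valid implication runs from $K$ to $G$, as in
Corollary \ref{cor:holo}. The resonance computations for Bestvina--Brady groups
in \cite{PS} are not affected, since they assume a simply connected flag
complex.
\end{example}

\begin{thebibliography}{99}

\bibitem{Baer} R.~Baer,
\emph{Representations of groups as quotient groups} I--III,
Trans. Amer. Math. Soc. \textbf{58} (1945), 295--419.

\bibitem{BL} H.~Bass, A.~Lubotzky,
\emph{Linear-central filtrations on groups},
Contemp. Math. \textbf{169} (1994), 45--98.

\bibitem{BG} P.~Bellingeri, S.~Gervais,
\emph{On $p$-almost direct products and residual properties of pure braid
groups of nonorientable surfaces},
Algebr. Geom. Topol. \textbf{16} (2016), 547--568.

\bibitem{BB} M.~Bestvina, N.~Brady,
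\emph{Morse theory and finiteness properties of groups},
Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{DS} J.~Darn\'e, A.I.~Suciu,
\emph{Lower central series and split extensions}, arXiv:2105.14129.

\bibitem{FR} M.~Falk, R.~Randell,
\emph{The lower central series of a fiber-type arrangement},
Invent. Math. \textbf{82} (1985), 77--88.

\bibitem{GT} B.~Green, T.~Tao,
\emph{The quantitative behaviour of polynomial orbits on nilmanifolds},
Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{Hall} P.~Hall,
\emph{Some sufficient conditions for a group to be nilpotent},
Illinois J. Math. \textbf{2} (1958), 787--801.

\bibitem{HMR} P.~Hilton, G.~Mislin, J.~Roitberg,
\emph{Localization of nilpotent groups and spaces},
North-Holland, Amsterdam, 1975.

\bibitem{Ih} Y.~Ihara,
\emph{Automorphisms of pure sphere braid groups and Galois representations},
in: The Grothendieck Festschrift, vol.~II, Birkh\"auser, Boston, 1990, 353--373.

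\bibitem{Lazard} M.~Lazard,
\emph{Sur les groupes nilpotents et les anneaux de Lie},
Ann. Sci. \'Ecole Norm. Sup. \textbf{71} (1954), 101--190.

\bibitem{Leibman} A.~Leibman,
\emph{Polynomial sequences in groups},
J. Algebra \textbf{201} (1998), 189--206.

\bibitem{Ms} W.S.~Massey,
\emph{Completion of link modules},
Duke Math. J. \textbf{47} (1980), 399--420.

\bibitem{Ma} C.R.F.~Maunder,
\emph{A short proof of a theorem of Kan and Thurston},
Bull. London Math. Soc. \textbf{13} (1981), 325--327.

\bibitem{PS} S.~Papadima, A.I.~Suciu,
\emph{Algebraic invariants for Bestvina--Brady groups},
J. London Math. Soc. \textbf{76} (2007), 273--292.

\bibitem{Qu} D.G.~Quillen,
\emph{On the associated graded ring of a group ring},
J. Algebra \textbf{10} (1968), 411--418.

\bibitem{St} J.~Stallings,
\emph{Homology and central series of groups},
J. Algebra \textbf{2} (1965), 170--181.

\bibitem{Su} A.I.~Suciu,
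\emph{Alexander invariants and cohomology jump loci in group extensions},
arXiv:2107.05148. Statement numbers refer to the arXiv version.

\bibitem{Su-mf} A.I.~Suciu,
\emph{Milnor fibrations of arrangements with trivial algebraic monodromy},
arXiv:2402.03619.

\bibitem{SW} A.I.~Suciu, H.~Wang,
\emph{Formality properties of finitely generated groups and Lie algebras},
Forum Math. \textbf{31} (2019), 867--905.

\end{thebibliography}
\end{document}
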